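\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{url}
\usepackage{hyperref}

\title[Templates with few ribbons]{Templates with few ribbons for the geodesic flows of all hyperbolic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ut}{\mathrm{T}^1}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ttau}{\widetilde{\tau}}

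\begin{document}

\begin{abstract}
For every orientable hyperbolic 2-orbifold of finite area, we construct a template with a single branch line whose periodic orbits are, up to isotopy and without exception, those of the geodesic flow. We prove that its number of ribbons is the smallest possible, unless the orbifold is compact with at most two cone points, in which case it exceeds the minimum by at most one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a Fuchsian group of finite covolume, and let $\Sigma=\Hy/\Gamma$ be the quotient orbifold. We write $g$ for its genus, $n$ for its number of cone points and $c$ for its number of cusps. The periodic orbits of the geodesic flow form an infinite family of knots in the 3-manifold~$\ut\Sigma$. Since the work of Birman and Williams~\cite{BW}, such a family is described by a \emph{template}. This is an embedded branched surface, made of finitely many disjoint segments, the \emph{branch lines}, and of finitely many rectangles, the \emph{ribbons}. The entrance side and the exit side of every ribbon are glued to subsegments of branch lines, and the entrance sides do not overlap. A semi-flow runs along the ribbons; an orbit stops if it reaches a point of a branch line that is on no entrance side.

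Ghys~\cite{Ghys} showed that the modular surface is described by the Lorenz template, and Pinsky~\cite{Pinsky} treated the orbifolds of type $(2,q,\infty)$. Dehornoy and Pinsky~\cite{DP} then found a template with two ribbons for every triangle orbifold of type $(p,q,r)$ with $p,q$ finite. In the compact case one closed geodesic appears twice in it. As in their work, we do not require the gluing to be Markov, and a ribbon may be open along its lateral sides. The \emph{kneading sequences} are the itineraries of these lateral sides.

Dehornoy and Pinsky ask which templates come next in complexity, and to which groups they correspond \cite[\S5.1]{DP}. Our aim is to treat all groups at once, and to count the ribbons that are needed. Set
\[
N(\Sigma)=
\begin{cases}
2g+\max(n,3)-1 & \text{if } c=0,\\
2g+c+\max(n,2)-1 & \text{if } c\ge1.
\end{cases}
\]

\begin{introtheorem}\label{T:Template}
There is a template $\T_\Sigma$ in $\ut\Sigma$, with one branch line, at most $N(\Sigma)$ ribbons and eventually periodic kneading sequences, and there is a bijection between the periodic orbits of the geodesic flow and those of~$\T_\Sigma$ that is induced by an isotopy on every finite collection.
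\end{introtheorem}

The embedding is explicit (Section~\ref{S:Template}). For a triangle orbifold it is the embedding of~\cite{DP}, and the improvement is that no orbit is exceptional. On the other hand, in the compact case our kneading sequences are produced by a finite automaton, not by a closed formula.

The second result says that one cannot do better, even with several branch lines and even if superfluous orbits are allowed.

\begin{introtheorem}\label{T:Optimal}
Let $\T$ be a template in $\ut\Sigma$ such that every finite collection of periodic orbits of the geodesic flow is isotopic, as an oriented link, to a collection of periodic orbits of~$\T$. If $c\ge1$ or $n\ge3$, then $\T$ has at least $N(\Sigma)$ ribbons. If $c=0$ and $n\le2$, then $\T$ has at least $N(\Sigma)-1=2g+1$ ribbons.
\end{introtheorem}

Thus the minimal number of ribbons is determined for all orbifolds with cusps and for all compact orbifolds with at least three cone points. In the remaining case, which includes closed surfaces, it is $2g+1$ or $2g+2$, and we have not been able to decide which. We do show that $2g+2$ is optimal among templates that come from an embedded oriented train track (Proposition~\ref{P:Track}).

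Let us compare with what was known beyond triangle groups. Dehornoy~\cite{Dehornoy} associates a branched surface with many ribbons to a tessellation adapted to any orbifold. The periodic orbits of the flow are isotopic to a subset of its periodic orbits, and to all of them for a suitable tessellation when there is a cusp. Tsang~\cite{Tsang} constructs explicit Markov partitions for all compact orientable orbifolds, with $-108\chi(\Sigma)$ flow boxes for a closed surface; Theorem~\ref{T:Template} uses $4-\chi(\Sigma)$ ribbons in that case. The only lower bound that we know of is \cite[Prop.~5.1]{DP}, according to which two ribbons can only occur for triangle groups. The rank argument given there does not cover the two-generator groups of a torus with one cone point and of a sphere of type $(2,2,2,q)$ with $q$ odd. Theorem~\ref{T:Optimal} covers them.

From~\cite{DP} we borrow the idea of pushing geodesics onto a graph of \emph{roundabouts} and of thickening this graph along the fibers. In order to select one path for each geodesic, we replace their choice of intervals at infinity by a minimization: we take the shortest directed path, and the leftmost one in case of a tie. Codings by shortest words go back to Series~\cite{Series} and Cannon~\cite{Cannon}. The new point is that, by planarity, the selected paths are characterized by kneading inequalities, and that almost half of these inequalities are redundant. This is what allows us to merge all branch lines into one. The outcome is the following coding.

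\begin{introtheorem}\label{T:Coding}
There are an ordered alphabet with $N(\Sigma)$ letters and, for every letter~$x$, two eventually periodic words $u_x,v_x$ starting with~$x$, with the following property. The periodic orbits of the geodesic flow are in bijection with the periodic words~$w$, up to shift, all of whose shifts $w'$ satisfy
\begin{equation}\label{E:Adm}
u_x<w'\le v_x\quad(\text{if } c=0),\qquad\qquad u_x<w'<v_x\quad(\text{if } c\ge1),
\end{equation}
where $x$ is the first letter of~$w'$ and the order is lexicographic.
\end{introtheorem}

For most orbifolds, Theorem~\ref{T:Optimal} follows from the rank of~$\Gamma$ and from a homological remark. For one family of spheres the rank is too small. There we use a version for periodic orbits of a theorem of Kobayashi and Nishi~\cite{KN} on Heegaard genus (Proposition~\ref{P:Heegaard}).

Section~\ref{S:Track} introduces the train track. Theorem~\ref{T:Coding} is proved in Section~\ref{S:Coding}, Theorem~\ref{T:Template} in Section~\ref{S:Template} and Theorem~\ref{T:Optimal} in Section~\ref{S:Lower}. Section~\ref{S:Questions} discusses the case that remains open.

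Throughout, a hyperbolic element $\gamma$ of $\Gamma$ has repelling and attracting fixed points $\gamma^-$ and~$\gamma^+$. It is \emph{primitive} if it generates the stabilizer of its oriented axis. Periodic orbits of the geodesic flow correspond to conjugacy classes of primitive hyperbolic elements. We set $V=N(\Sigma)-1$.

\section{An oriented train track on $\Sigma$}\label{S:Track}

Mark the cone points of~$\Sigma$. If necessary, mark also some regular points, so as to have $\max(n,3)$ marked points if $c=0$, and $\max(n,2)$ if $c\ge1$. If $c=0$, call one of them~$C$. Call the other marked points $B,A_1,\dots,A_m$; note that $m\ge1$.

\begin{lemma}\label{L:Graph}
There is a graph $\G$ embedded in $\Sigma$, with vertices $B,A_1,\dots,A_m$ and with $V$ edges, such that every edge joins $B$ to some~$A_j$, and every complementary region is a disc containing exactly one cusp (if $c\ge1$) or the point~$C$ (if $c=0$).
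\end{lemma}

\begin{proof}
Gluing the opposite sides of a $(4g+2)$-gon gives a surface of genus~$g$, with two vertices $B$ and~$A_1$, with $2g+1$ edges joining them, and with one face. Add $\max(c,1)-1$ parallel copies of one edge, and $m-1$ pendant edges at~$B$. Put a cusp, or the point~$C$, in every face, and carry the picture to $\Sigma$ by a homeomorphism. The number of edges is $2g+\max(c,1)+m-1=V$.
\end{proof}

Thicken the vertices of $\G$ into smooth closed discs that are disjoint, except that the disc around $B$ is tangent to the disc around $A_j$ at the middle of every edge joining $B$ to~$A_j$. The boundary circles are the \emph{roundabouts} and the tangency points are the \emph{switches}. Orient the roundabout of $B$ clockwise and those of the $A_j$ counterclockwise. The orientations agree at the switches, so the union $\tau$ of the roundabouts is an oriented train track. For a triangle orbifold it is the bouquet of two circles of~\cite{DP}.

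Number the switches $s_1,\dots,s_V$ along the roundabout of~$B$. Two edges of $\tau$ start at~$s_i$. The \emph{right} one, $b_i$, follows the roundabout of $B$ to $s_{i+1}$, with indices modulo~$V$. The \emph{left} one, $a_i$, follows another roundabout to a switch~$s_{\pi(i)}$. Two edges also end at every switch, and again \emph{the right one is an edge~$b_i$}. For example, one can take $\pi(i)=i+2$ for a closed surface, and $\pi(i)=i$ for a sphere with cone points.

\begin{definition}\label{D:Long}
The edges $b_1,\dots,b_{V-1}$ are \emph{short}. The $N(\Sigma)$ other edges are \emph{long}. They form our alphabet, ordered by $a_1<\dots<a_V<b_V$.
\end{definition}

Let $\ttau$ be the preimage of $\tau$ in~$\Hy$. It is connected and locally finite, and $\Gamma$ acts freely on it. We use the same vocabulary for $\ttau$ as for~$\tau$. A \emph{path} is a directed edge path in~$\ttau$. A \emph{ray} is a path that is infinite in the future, and a \emph{line} is a bi-infinite path. We write $\alpha[y,z]$ for the part of $\alpha$ between $y$ and~$z$. Every roundabout lifts to circles, so every edge lies on a closed path. Hence any switch can be joined to any other by a path.

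Rays starting at the same switch are ordered: $\rho<\rho'$ if $\rho$ takes the left edge at the first switch where they separate. The short edges form no cycle, so a ray that starts with a long edge is determined, up to~$\Gamma$, by the word of its long edges. The order on rays is then the lexicographic order on words. The words that occur are those in which every $a_i$ is followed by a letter at least equal to~$a_{\pi(i)}$.

\section{Coding of the closed geodesics}\label{S:Coding}

\subsection{Tight paths}

\begin{definition}
The \emph{length} $|\alpha|$ of a finite path is its number of long edges. For two paths with the same ends, write $\alpha\prec\alpha'$ if $|\alpha|<|\alpha'|$, or if $|\alpha|=|\alpha'|$ and $\alpha$ takes the left edge at the first switch where they separate. The least path between two switches is called \emph{tight}. A ray or a line is tight if all its finite subpaths are.
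\end{definition}

A non-trivial closed path has positive length, and there are finitely many paths of given length from a given switch. So $\prec$ is a well-ordering, and \emph{there is exactly one tight path from any switch to any other}. Replacing a subpath by a smaller one gives a smaller path, so subpaths of tight paths are tight. In particular tight paths are simple, and tight rays leave every compact set. A path of length zero is tight, since at most one short edge starts at each switch. Tightness is invariant under~$\Gamma$.

\begin{definition}\label{D:Kneading}
Let $e$ be a long edge. Among the rays that start with $e$ and are tails of tight lines, let $u_e$ be the smallest and $v_e$ the largest. They exist by compactness. We use the same notation for the corresponding words. If $e$ lies on no tight line, we let both words be~$e^\infty$, so that the letter $e$ is forbidden by~\eqref{E:Adm}.

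A periodic word is \emph{admissible} if it satisfies~\eqref{E:Adm}. Such a word describes a line, because of the second letters of the words~$u_{a_i}$. This line, which is defined up to~$\Gamma$, is also called admissible.
\end{definition}

Theorem~\ref{T:Coding} follows from the next statement.

\begin{proposition}\label{P:Coding}
The words $u_e,v_e$ are eventually periodic. Every admissible line is tight, and goes from $\gamma^-$ to $\gamma^+$ for some primitive hyperbolic~$\gamma$. Conversely, for every such $\gamma$ there is exactly one admissible line from $\gamma^-$ to~$\gamma^+$, and it is $\gamma$-invariant.
\end{proposition}

\subsection{The kneading inequalities imply tightness}

\begin{lemma}\label{L:Bigon}
Let $\alpha$ be a path from $s$ to $t$ that is not tight, but whose proper subpaths are tight. Let $\beta$ be the tight path from $s$ to~$t$. Then $\alpha\cup\beta$ is a simple closed curve, bounding a disc~$D$. Moreover, no tight line $L$ contains a subpath $\alpha[y,z]$ with at least one edge such that
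\begin{itemize}
\item $y=s$, or $L$ arrives at $y$ from the interior of~$D$, and
\item $z=t$, or $L$ leaves $z$ towards the interior of~$D$.
\end{itemize}
\end{lemma}

\begin{proof}
No proper subpath of $\alpha$ is closed. If an interior switch of $\alpha$ were on~$\beta$, the two paths would agree before and after it, by uniqueness of tight paths. This proves the first claim. (The path $\beta$ is trivial if $s=t$.)

Suppose that $L$ exists. If $z\ne t$, follow $L$ forwards from $z$ to its first return $z'$ to~$\partial D$; otherwise set $z'=t$. Define $y'$ likewise by following $L$ backwards from~$y$. If $z\neq t$, then $z'$ is not on $\alpha$ after~$z$, for there would be two tight paths from $z$ to~$z'$. Similarly $y'$ is not on $\alpha$ before~$y$.

The arcs $L[y',y]$ and $L[z,z']$ are disjoint and lie in~$D$. So, going around $\partial D$ from $z$ in the direction of~$\alpha$, we meet $z'$ before~$y'$. It follows that both points are on~$\beta$, and that $y'$ precedes $z'$ along~$\beta$. Now $L[y',z']$ and $\beta[y',z']$ are tight paths with the same ends, and only the first one contains an edge of~$\alpha$. This is a contradiction.
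\end{proof}

Call a ray \emph{moderate} if it starts with a long edge and if each of its tails $\rho'$ that starts with a long edge~$e$ satisfies $u_e\le\rho'\le v_e$, the edge $e$ being on some tight line. Nothing is required at the short edges.

\begin{lemma}\label{L:Sandwich}
Every moderate ray is tight. In particular, admissible lines are tight.
\end{lemma}

\begin{proof}
Let $\rho$ be moderate and not tight. Choose a minimal non-tight subpath $\alpha$ of~$\rho$, and keep the notation of Lemma~\ref{L:Bigon}.

Suppose first that $D$ is on the left of~$\alpha$. The path $\alpha$ has positive length; let $e$ be its first long edge, and let $L$ be a tight line with tail~$u_e$. After~$e$, the line $L$ follows $\alpha$ up to~$t$, or leaves it to the left, that is, into~$D$. Before~$e$, the path $\alpha$ consists of short edges, each of which is the right incoming edge at its endpoint. So $L$ follows $\alpha$ from~$s$, or joins it from the left. This contradicts Lemma~\ref{L:Bigon}.

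Suppose now that $D$ is on the right of~$\alpha$. Let $e$ be the first edge of $\alpha$ if this edge is long, and the last long edge of $\rho$ before $\alpha$ otherwise. Let $L$ be a tight line with tail~$v_e$. After~$e$, it can only leave $\rho$ to the right. It cannot do so where $\rho$ takes a short edge, since short edges are right edges. Hence $L$ contains the first edge of~$\alpha$. It then follows $\alpha$ up to~$t$, or leaves it into~$D$. This again contradicts Lemma~\ref{L:Bigon}.
\end{proof}

\subsection{Orbifolds with cusps}

\begin{proof}[Proof of Proposition~\ref{P:Coding} when $c\ge1$]
Here $\Hy$ deformation retracts onto the preimage $\widetilde\G$ of~$\G$, which is therefore a tree. It has no leaf. Indeed, a regular point is marked only if $n\le1$, and then $\G$ has two vertices, both of degree $2g+c\ge2$. The circles of $\ttau$ are glued along the pattern of this tree. So there is just one simple path between two switches, and the tight lines correspond to the oriented lines of $\widetilde\G$ without backtracking.

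An element of infinite order of $\Gamma$ fixes no vertex of the tree, so it translates a unique line. The element is parabolic if and only if this line bounds a component of $\Hy\setminus\widetilde\G$. This means that the line takes the leftmost turn at every vertex, or the rightmost turn at every vertex.

After its first roundabout, the ray $u_e$ always takes the leftmost turn, and $v_e$ the rightmost one. So these rays are eventually periodic, and neither of them is a tail of the line of a hyperbolic element. That line is therefore admissible. Conversely, consider the line of a parabolic element, and let $e$ be the first edge that it uses on a roundabout around a lift of some~$A_j$. This edge is long, and the tail starting with it is $u_e$ or~$v_e$. So the line is not admissible. Together with Lemma~\ref{L:Sandwich}, this shows that the admissible lines are exactly the lines of the hyperbolic elements.
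\end{proof}

\subsection{Compact orbifolds}

We now assume $c=0$. Let $d(y,z)$ be the length of the tight path from $y$ to~$z$. Since $\Gamma$ is cocompact, $d(y,z)$ is bounded by an affine function of the hyperbolic distance. A path of length $\ell$ has fewer than $V(\ell+1)$ edges. Hence tight paths are quasi-geodesics with uniform constants. By the Morse lemma, there is a constant $K$ such that every tight path, finite or not, is at Hausdorff distance at most $K$ from the geodesic with the same ends. By passing to a limit, any two distinct points of $\partial\Hy$ are joined by a tight line.

The next lemma is the classical argument for the regularity of ShortLex geodesics \cite{Cannon,Epstein}.

\begin{lemma}\label{L:Regular}
The tight paths, seen as words in the edges of~$\tau$, are recognized by a finite automaton. The words $u_e,v_e$ are eventually periodic.
\end{lemma}

\begin{proof}
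A path is not tight if and only if it has a subpath $\alpha$ for which there is a path $\beta\prec\alpha$ with the same ends. We may take $\alpha$ and $\beta$ as in Lemma~\ref{L:Bigon}. Then both are uniform quasi-geodesics, and $|\alpha|-|\beta|$ is bounded. Let $\alpha(j)$ and $\beta(j)$ be the switches reached just after $j$ long edges. The point $\beta(j)$ is at bounded distance from some~$\alpha(j')$. Comparing the values of $d(s,\cdot)$ at these two points shows that $|j-j'|$ is bounded. So the distance between $\alpha(j)$ and $\beta(j)$ is uniformly bounded.

A non-deterministic automaton reading a path can therefore guess $\alpha$ and~$\beta$. It only has to remember the pair $(\alpha(j),\beta(j))$ modulo~$\Gamma$, and which of the two paths turned left first. So the non-tight paths form a regular language, and so do the tight ones.

Consequently the tight lines form a sofic shift. Their tails are the infinite words read by a deterministic finite automaton in which every state has a successor. One obtains $u_e$, or~$v_e$, by always choosing the leftmost, or the rightmost, available transition. Such a word is eventually periodic.
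\end{proof}

Fix a primitive hyperbolic element $\gamma$ with axis~$\Delta$. A \emph{tight axis} is a $\gamma$-invariant tight line from $\gamma^-$ to~$\gamma^+$. The following lemma combines a pumping argument, as in~\cite{Delzant}, with a non-crossing argument that goes back to Morse~\cite{Morse}.

\begin{lemma}\label{L:Axes}
\begin{enumerate}
\item A tight line from $\gamma^-$ to $\gamma^+$ that is invariant under $\gamma^k$ for some $k>0$ is a tight axis.
\item For every $R$ there is an integer $M$ with the following property. If a tight path visits successively $M$ switches that are within distance $R$ of~$\Delta$, and whose projections on $\Delta$ are strictly increasing, then one of them lies on a tight axis.
\item The tight axes are pairwise disjoint, and form a non-empty finite set. The length $\ell$ of a period is the same for all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
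Two $\gamma^k$-invariant tight lines from $\gamma^-$ to $\gamma^+$ that share a switch $y$ share all the switches $\gamma^{kj}y$, hence coincide.

(1) Let $P$ be such a line. If $\gamma P\ne P$, then $\gamma P$ lies strictly on one side of~$P$, say on the left. Then $\gamma^{j+1}P$ lies strictly on the left of $\gamma^jP$ for all~$j$, which contradicts $\gamma^kP=P$.

(2) Read the path with a deterministic automaton for tight paths. Modulo~$\gamma$, only finitely many switches are within distance $R$ of~$\Delta$. If $M$ is large, two of the given switches are thus of the form $y$ and $\gamma^ky$, with $k>0$, and are reached in the same state. The word read between them can be repeated at will. This gives a $\gamma^k$-invariant tight line through~$y$, and (1) applies.

(3) We have seen that tight axes are disjoint. They stay within distance $K$ of~$\Delta$, so there are finitely many of them. Applying (2) to any tight line from $\gamma^-$ to $\gamma^+$ shows that there is at least one. The length of a period is $\lim d(y,\gamma^jy)/j$, which does not depend on the switch~$y$.
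\end{proof}

There may be several tight axes; this is the phenomenon behind the exception in~\cite{DP}. We show that the strict inequality in~\eqref{E:Adm} keeps exactly one of them.

\begin{lemma}\label{L:Leftmost}
The leftmost tight axis is admissible.
\end{lemma}

\begin{proof}
Let $P$ be this axis and let $e$ be a long edge of~$P$. The weak inequalities hold by Definition~\ref{D:Kneading}. So it suffices to find a tight line that contains $e$ and later leaves $P$ to the left.

Choose $\eta$ and $\xi$ in the open arc of $\partial\Hy$ on the left of~$\Delta$, very close to $\gamma^-$ and $\gamma^+$ respectively. Let $L$ be a tight line from $\eta$ to~$\xi$. It stays within distance $K+1$ of $\Delta$ along a stretch that extends as far as we wish on both sides of~$e$. By Lemma~\ref{L:Axes}(2), it meets a tight axis at a switch $y$ far before~$e$, and then at a switch $z$ far after~$e$.

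The points $y$ and $z$ are on $P$ or on its right, whereas both ends of $L$ are on its left. So $L$ meets $P$ at a switch $y'$ no later than~$y$, and it meets $P$ for the last time at a switch $z'$ no earlier than~$z$. By the Morse lemma, $y'$ precedes $e$ on~$P$, and $z'$ follows it. Thus $L[y',z']=P[y',z']$ contains~$e$, and $L$ leaves $P$ to the left at~$z'$.
\end{proof}

\begin{lemma}\label{L:Others}
The other tight axes are not admissible.
\end{lemma}

\begin{proof}
Suppose that a tight axis $P$ is admissible and that another tight axis $Q$ lies on its left. Let $(e_j)_{j\in\Z}$ be the successive long edges of~$P$, and let $P_j$ be the tail of $P$ starting with~$e_j$. We define rays $\rho_j$ for $j\le0$. Put $\rho_0=u_{e_0}$. Let $\rho_{j-1}$ be the larger of two rays: $u_{e_{j-1}}$, and the ray that follows $P$ from $e_{j-1}$ to $e_j$ and then continues as~$\rho_j$.

By induction, $\rho_j$ is moderate, satisfies $\rho_j<P_j$, and agrees with $P$ at least from $e_j$ to~$e_0$. For the last point, note that if $u_{e_{j-1}}$ is the larger ray, then it lies between two rays that agree up to~$e_0$. By Lemma~\ref{L:Sandwich}, $\rho_j$ is tight.

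Take $-j$ large. Then $\rho_j$ follows $P$ for more than one period, and leaves it to the left at some switch~$y$, entering the strip between $P$ and~$Q$. We claim that it later meets a tight axis. This is clear if it meets $P\cup Q$ again. Otherwise it stays in the strip and converges to $\gamma^+$ or~$\gamma^-$. The limit is not~$\gamma^-$, by the Morse lemma, because $\rho_j$ begins by following $P$ forwards for a long time. So Lemma~\ref{L:Axes}(2) proves the claim.

Let $\lambda$ be the part of $\rho_j$ from $y$ to a later switch $z$ on a tight axis~$Q'$. The two paths
\[
P[\gamma^{-1}y,y]\cdot\lambda\qquad\text{and}\qquad(\gamma^{-1}\lambda)\cdot Q'[\gamma^{-1}z,z]
\]
have the same ends and the same length $\ell+|\lambda|$. The first one starts with a right edge and the second one with a left edge. So the first one is not tight, although it is a subpath of~$\rho_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Coding} when $c=0$]
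The first assertion is in Lemma~\ref{L:Regular}. An admissible line is tight by Lemma~\ref{L:Sandwich}. Being simple and periodic, it is translated by an element of infinite order, that is, by a positive power of some primitive hyperbolic~$\gamma$. By Lemma~\ref{L:Axes}(1) it is a tight axis of~$\gamma$. By Lemmas~\ref{L:Leftmost} and~\ref{L:Others}, exactly one tight axis of $\gamma$ is admissible.
\end{proof}

\section{The template $\T_\Sigma$}\label{S:Template}

The orbifold $\Sigma$ is again arbitrary. For $y$ in~$\tau$, let $(y,\theta)$ denote the unit vector at $y$ that makes an angle $\theta$ with the oriented tangent to~$\tau$. Positive angles point to the left.

\begin{definition}
The template $\T^0$ has the $V$ branch lines $J_i=\{s_i\}\times[-1,1]$, and one ribbon above every edge of~$\tau$. Along the edge, the interval of angles of the ribbon grows linearly to $[-1,1]$, starting from $[\frac13,1]$ for an edge~$a_i$ and from $[-1,-\frac13]$ for an edge~$b_i$. The semi-flow preserves the relative position in this interval.
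\end{definition}

The template $\T^0$ is embedded in $\ut\Sigma$, since $\tau$ is embedded in $\Sigma$ away from the cone points. Every ray $\rho$ is followed by a unique orbit. This orbit starts at an angle $\theta(\rho)$ that is a strictly decreasing function of~$\rho$. In particular a line $P$ defines an angle $\theta_P(y)\in[-1,1]$ at each of its points~$y$, and the periodic orbits of $\T^0$ correspond to the periodic words that describe lines.

\begin{lemma}\label{L:Isotopy}
Every finite collection of admissible periodic orbits of $\T^0$ is isotopic to the collection of periodic orbits of the geodesic flow given by Proposition~\ref{P:Coding}.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the $\Gamma$-invariant family of lines defined by the collection. Two oriented axes of $\Gamma$ with the same forward endpoint are equal. So, by Proposition~\ref{P:Coding}, distinct lines $P$ of $\mathcal P$ have distinct forward endpoints~$\xi_P$.

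We first move the orbits along the fibers. Let $y$ be a point of~$P$, and let a second point $z$ run along $P$ from $y$ to~$\xi_P$. Follow continuously the angle between the tangent to $P$ at $y$ and the geodesic from $y$ to~$z$, starting from the value~$0$. This makes sense because $P$ is simple. Let $\varphi_P(y)\in\R$ be the limit. It is continuous in~$y$ and equivariant, and the vector $(y,\varphi_P(y))$ points towards~$\xi_P$.

Let $P\ne P'$ be two lines of $\mathcal P$ through~$y$. After~$y$ they separate, say with $P$ on the left, and they never meet again since they are tight. We have $0<\theta_P(y)-\theta_{P'}(y)\le2$. Lift the two rays to the universal cover of $\Hy\setminus\{y\}$, with the polar coordinates centered at~$y$. The lift of $P$ branches off to the left of the lift of~$P'$ and does not meet it again. It is also disjoint from the translate of that lift by~$2\pi$. Hence $0\le\varphi_P(y)-\varphi_{P'}(y)\le2\pi$. Both inequalities are strict because $\xi_P\ne\xi_{P'}$.

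For $0\le t\le1$, the angles $(1-t)\theta_P(y)+t\varphi_P(y)$ and $(1-t)\theta_{P'}(y)+t\varphi_{P'}(y)$ are therefore distinct modulo~$2\pi$. So this linear interpolation descends to an isotopy of links in~$\ut\Sigma$.

Now identify $\ut\Hy$ with $\Hy\times\partial\Hy$ by means of forward endpoints. The isotopy ends at the curves $P\times\{\xi_P\}$. We conclude as in~\cite{DP}. If $\gamma$ generates the stabilizer of~$\xi_P$, the open annulus $(\Hy\times\{\xi_P\})/\langle\gamma\rangle$ injects into~$\ut\Sigma$, and different orbits of the collection give disjoint annuli. In this annulus, $P/\langle\gamma\rangle$ is an essential simple closed curve. It is thus isotopic, with its orientation, to the closed geodesic. These isotopies can be performed simultaneously.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Template}]
Narrow the ribbon of $\T^0$ above each long edge~$e$, keeping only the flow lines that start between the angles $\theta(u_e)$ and~$\theta(v_e)$. Make it open on the side of~$u_e$, and also on the side of $v_e$ if $c\ge1$. Delete it if $u_e=v_e$. Leave the ribbons above the short edges unchanged. The periodic orbits of the resulting template are exactly the admissible ones. By Proposition~\ref{P:Coding} and Lemma~\ref{L:Isotopy}, they correspond to the periodic orbits of the geodesic flow in the required way.

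It remains to remove the $V-1$ short ribbons. For $i<V$, the ribbon above $b_i$ joins a subsegment of $J_i$ to the \emph{whole} of~$J_{i+1}$. Shrink each of its flow lines to a point, dragging along the ribbons attached to~$J_{i+1}$. This is a slide move on templates, see~\cite{GHS}. It identifies $J_{i+1}$ with the right third of~$J_i$. It does not change the set of periodic orbits. Nor does it change the isotopy class of any finite collection of them, because such a collection meets a shrunk segment in the whole segment, in its final point, or not at all.

After these $V-1$ moves, all branch lines have become nested subsegments of~$J_1$. The result is~$\T_\Sigma$. It has one branch line, from which the ribbons $a_1,\dots,a_V,b_V$ leave in this order, and its kneading sequences are the words $u_e,v_e$.
\end{proof}

\section{The number of ribbons}\label{S:Lower}

Let $\T$ be as in Theorem~\ref{T:Optimal}, with $k$ ribbons. It collapses onto a graph that has one vertex for each branch line and $k$ edges. After thickening this graph, joining its components and adding trivial handles, we see that $\T$ lies in a handlebody $H\subset\ut\Sigma$ of genus~$k$.

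\subsection{Two algebraic bounds}

\begin{lemma}\label{L:Homology}
We have $k\ge2g+c+1$.
\end{lemma}

\begin{proof}
The space $H_1(\ut\Sigma;\R)$ has dimension $2g+c$, and it is spanned by the periodic orbits of the flow. Indeed, hyperbolic elements generate~$\Gamma$, so we only need to obtain the class of the fiber. High powers of two hyperbolic elements with disjoint axes generate a group whose convex core is a pair of pants. By the Poincar\'e--Hopf formula, the tangent lifts of its three boundary geodesics add up to the fiber, up to sign.

So $H_1(\T;\R)\to H_1(\ut\Sigma;\R)$ is onto. It is not injective. Indeed, the two orientations of a closed geodesic give opposite classes in~$\ut\Sigma$. But the corresponding orbits of $\T$ run along the ribbons in the positive direction only, so their sum is non-zero in $H_1(\T;\R)$. Therefore $k\ge\dim H_1(\T;\R)>2g+c$.
\end{proof}

\begin{lemma}\label{L:Rank}
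The map $\pi_1(H)\to\Gamma$ is onto. Hence $k$ is at least the rank of~$\Gamma$.
\end{lemma}

\begin{proof}
The image is finitely generated and contains a conjugate of every hyperbolic element. If it is a proper subgroup, then by Scott's separability theorem~\cite{Scott} it lies in a proper subgroup $\Gamma'$ of finite index. Some element $\gamma$ acts without fixed point on the finite transitive set $\Gamma/\Gamma'$. Choose a hyperbolic element $\delta$ that acts trivially on this set and satisfies $\gamma(\delta^+)\ne\delta^-$. For large~$j$, the element $\gamma\delta^j$ is hyperbolic and has no conjugate in~$\Gamma'$, a contradiction.
\end{proof}

If $c\ge1$, the group $\Gamma$ is a free product of $2g+c+n-1$ cyclic groups, and this number is its rank by Grushko's theorem. If $c=0$ and $n\ge1$, Peczynski, Rosenberger and Zieschang~\cite{PRZ} proved that the rank is $2g+n-1$, with one family of exceptions: the spheres of type $(2,\dots,2,q)$ with $n$ even and $q$ odd, for which it is $n-2$. We call these spheres \emph{exceptional}.

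\subsection{Heegaard genus}

Kobayashi and Nishi~\cite{KN} showed that a closed orientable 3-manifold has a Heegaard splitting of genus $k$ as soon as all its knots can be isotoped into a fixed handlebody of genus~$k$. We need to know that periodic orbits are enough.

Assume $c=0$. By Fried's theorem~\cite{Fried}, the geodesic flow has a Birkhoff section with pseudo-Anosov return map. Call a finite union $\Lambda$ of periodic orbits \emph{large} if it contains the boundary of this section. The flow on $\ut\Sigma\setminus\Lambda$ is then the suspension of a pseudo-Anosov map of a punctured surface, and this manifold is hyperbolic by Thurston's theorem~\cite{Thurston}.

\begin{lemma}\label{L:Crossing}
Let $\Lambda$ be large, and let $F$ be a closed connected orientable incompressible surface of genus at least~$2$ in $Y=\ut\Sigma\setminus\Lambda$. Then some periodic orbit in $Y$ cannot be homotoped off~$F$ in~$Y$.
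\end{lemma}

\begin{proof}
We first find a finite cover $Y'$ of $Y$ in which some component $F'$ of the preimage of $F$ is non-separating. We may assume that $F$ separates. Then $\pi_1(Y)=G_1*_{\pi_1(F)}G_2$, and $\pi_1(F)$ is a proper subgroup of both factors since neither side is a product. It is separable in $\pi_1(Y)$ by~\cite{PW}. So there is a finite quotient in which its image is a proper subgroup of the images of $G_1$ and of~$G_2$. In the associated cover, the graph dual to the preimage of $F$ is finite and has no vertex of degree less than~$2$. It therefore contains a cycle, which provides~$F'$.

The intersection number modulo $2$ with $F'$ defines a connected double cover $Y''$ of~$Y'$. The flow on $Y''$ is again a pseudo-Anosov suspension, so it is transitive. Thus some orbit segment joins a point near $y\in Y''$ to a point near the other point of the fiber of~$y$. The closing lemma in $Y'$ then gives a periodic orbit whose intersection number with $F'$ is odd. Its projection to $Y$ cannot be homotoped off~$F$.
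\end{proof}

\begin{proposition}\label{P:Heegaard}
Assume that $c=0$ and that every finite union of periodic orbits lies in some handlebody of genus $k$ embedded in~$\ut\Sigma$. Then $\ut\Sigma$ has Heegaard genus at most~$k$.
\end{proposition}

\begin{proof}
For a compact orientable 3-manifold~$X$, let $h(X)$ be the least total genus of a disjoint union of handlebodies from which $X$ is obtained by attaching 2-handles and 3-handles. This number does not increase when we attach such a handle or discard a component. By Haken's lemma, in the form given by Casson and Gordon \cite[Lemma~1.1]{CG}, it does not increase when we pass to a connected summand, nor when $X$ is irreducible and we cut it along a compressing disc for~$\partial X$.

Define the \emph{complexity} of $X$ as the sum of $|3\operatorname{genus}(F)-1|$ over the components $F$ of~$\partial X$. It decreases when a boundary component is compressed or removed. For a finite union $\Lambda$ of periodic orbits, consider the compact submanifolds $X\subset\ut\Sigma$ with $h(X)\le k$ that contain $\Lambda$ in their interior. Call $X$ \emph{optimal for~$\Lambda$} if it has the least complexity among them. This least complexity is bounded by $|3k-1|$ and is non-decreasing in~$\Lambda$. So it is constant on the unions that contain some fixed large~$\Lambda_0$. Choose an exhaustion $\Lambda_0\subset\Lambda_1\subset\cdots$ of the set of periodic orbits, and choose $X_j$ optimal for~$\Lambda_j$. Then $X_j$ is also optimal for~$\Lambda_0$.

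The manifold $X_j$ is irreducible. Indeed, an essential sphere in it would bound a ball in~$\ut\Sigma$, and adding this ball would lower the complexity without increasing~$h$. No component of $\partial X_j$ is a sphere, since a ball contains no periodic orbit and could be discarded. Finally $\partial X_j$ is incompressible in $Y=\ut\Sigma\setminus\Lambda_0$. Otherwise, attaching a 2-handle to $X_j$ or cutting it along a disc would contradict optimality for~$\Lambda_0$.

The hyperbolic manifold $Y$ contains only finitely many isotopy classes of closed incompressible surfaces of bounded genus~\cite{JO}. Suppose that infinitely many $\partial X_j$ have a component of genus at least~$2$. Then infinitely many of these components are isotopic in $Y$ to a single surface~$F$. As $\partial X_j$ is disjoint from~$\Lambda_j$, every periodic orbit in $Y$ can be isotoped off~$F$. This contradicts Lemma~\ref{L:Crossing}.

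So for $j$ large, all components of $\partial X_j$ are tori. They are peripheral in~$Y$, so each of them bounds a solid torus whose core is a component of~$\Lambda_0$. For $j$ large, $\Lambda_j$ also contains an orbit that is not freely homotopic to a power of a component of~$\Lambda_0$. The component $X$ of $X_j$ containing this orbit lies in none of the solid tori. Hence $\ut\Sigma$ is obtained from $X$ by Dehn fillings, and $h(\ut\Sigma)\le h(X)\le k$.
\end{proof}

\subsection{The exceptional spheres}

\begin{lemma}\label{L:Exceptional}
If $\Sigma$ is an exceptional sphere, then $k\ge n-1$.
\end{lemma}

\begin{proof}
Assume first that $n\ge6$. Moriah and Schultens~\cite{MS} proved that an irreducible Heegaard splitting of a closed orientable Seifert manifold with orientable base is vertical or horizontal. The vertical splittings of $\ut\Sigma$ have genus $n-1$; see~\cite{BZ,MS}. A horizontal splitting requires a fiber whose exterior contains a horizontal surface with connected boundary, this boundary meeting a meridian of the fiber once. If the fiber has multiplicity $p$ and the surface meets a regular fiber $d$ times, the Euler number is then $\pm1/(pd)$. But the Euler number of $\ut\Sigma$ has absolute value
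\[
|\chi(\Sigma)|=\frac{n-3}2-\frac1q>1.
\]
So the Heegaard genus of $\ut\Sigma$ is $n-1$, and Proposition~\ref{P:Heegaard} gives the result.

Assume now that $n=4$ and $k\le2$. By Lemma~\ref{L:Rank} there are two ribbons, and each of them returns to the branch line from which it starts. They start from the same branch line, as otherwise the periodic orbits of $\T$ would be powers of two loops. Hence the ribbons define a generating pair $(x,y)$ of $\Gamma$ such that every hyperbolic element is conjugate to a positive word in $x$ and~$y$. Write
\[
\Gamma=\langle r_1,r_2,r_3\mid r_1^2,\ r_2^2,\ r_3^2,\ (r_1r_2r_3)^q\rangle .
\]
By Rosenberger's classification~\cite{Rosenberger}, every generating pair of this group is Nielsen equivalent to $(x_0,y_0)=(r_2r_1,r_3r_1)$. Sending $(r_1,r_2,r_3)$ to
\[
(r_1,r_3,r_2),\qquad(r_1,r_1r_2r_1,r_3),\qquad\text{or}\qquad(r_3,r_2,r_1)
\]
defines three automorphisms of~$\Gamma$. They map $(x_0,y_0)$ to $(y_0,x_0)$, to $(x_0^{-1},y_0)$ and to $(x_0y_0^{-1},y_0^{-1})$. These three moves generate all Nielsen transformations. Automorphisms preserve the set of hyperbolic elements, which are the elements of infinite order. So we may assume that $(x,y)=(x_0,y_0)$.

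Put $\delta=r_2r_3$. The group $\Gamma$ is the amalgamated product of $\langle r_2,r_3\rangle\cong\Z/2*\Z/2$ and $\langle r_1,\delta\rangle\cong\Z/2*\Z/q$ over the infinite cyclic group~$\langle\delta\rangle$. A non-empty positive word in $r_2r_1$ and $r_3r_1$ is cyclically reduced of length at least $2$ in this product, so it is not conjugate into a factor. Thus the hyperbolic element $\delta$ is not conjugate to a positive word, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Optimal}]
If $c\ge1$, Lemmas~\ref{L:Homology} and~\ref{L:Rank} give
\[
k\ge\max(2g+c+1,\ 2g+c+n-1)=N(\Sigma).
\]
If $c=0$ and $n\ge3$, we get $k\ge2g+n-1=N(\Sigma)$ from Lemma~\ref{L:Exceptional} if $\Sigma$ is exceptional, and from Lemma~\ref{L:Rank} otherwise. If $c=0$ and $n\le2$, Lemma~\ref{L:Homology} gives $k\ge2g+1$.
\end{proof}

\section{Concluding remarks}\label{S:Questions}

\subsection{The simplest templates}

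By Theorems~\ref{T:Template} and~\ref{T:Optimal}, two ribbons suffice exactly for the spheres with three cone points and for the spheres with two cone points and one cusp. The minimum is three for the spheres with $(n,c)=(4,0)$, $(3,1)$, $(2,2)$ or $(1,2)$. The only other orbifolds for which it could be three are the compact tori with one or two cone points.

\subsection{The last ribbon}

For compact orbifolds with at most two cone points, no other choice of embedded train track can save a ribbon. Indeed, a template obtained by thickening a track~$\sigma$, narrowing its ribbons and performing slide moves has at least $\dim H_1(\sigma;\R)$ ribbons, and we have the following bound.

\begin{proposition}\label{P:Track}
Assume $c=0$. Let $\sigma$ be an oriented train track embedded in $\Sigma$ away from the cone points. If every oriented closed geodesic is freely homotopic to a closed directed path of~$\sigma$, then $\dim H_1(\sigma;\R)\ge2g+2$.
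\end{proposition}

\begin{proof}
Choose such a path for every geodesic, and delete the edges that are never used. Take finitely many geodesics, each with both orientations, whose paths cover~$\sigma$. The sum of these paths is a null-homologous cycle that is positive on every edge. So there is a real function on the set of complementary regions that is larger on the left of every edge than on its right.

The track is not a union of circles, so some switch has two adjacent outgoing edges. The function takes three different values on the left of these edges, between them, and on their right. Hence there are at least three regions, and the kernel of $H_1(\sigma;\R)\to H_1(\Sigma;\R)$ has dimension at least~$2$. This map is onto, and the bound follows.
\end{proof}

\begin{question}
Let $\Sigma$ be compact of genus~$g$, with at most two cone points. Is there a template with $2g+1$ ribbons whose periodic orbits are exactly those of the geodesic flow?
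\end{question}

\end{document}
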